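# Runs and distinct quartics: tight bounds in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an $n\times n$ array has $O(n^2\log n)$ two-dimensional runs. This matches the known lower bound and settles a question open since these runs were introduced in 2018. We also compute all runs in optimal time $O(n^2+\text{output})$. We then determine the extremal behaviour in every fixed dimension $d$. The maximum number of runs is $\Theta(n^{2d-2})$ for $d\ge3$, and the maximum number of distinct quartics is $\Theta(n^d\log^{d-1}n)$.

## 1. Introduction

### Definitions

Write $[a,b)=\{a,\dots,b-1\}$. Logarithms are binary unless a base is shown. Let $A$ be an array indexed by $[0,n_1)\times\dots\times[0,n_d)$, with all $n_i\ge2$. Let $B=I_1\times\dots\times I_d$ be a box in it, and let $\mathbf u_i$ be the $i$th unit vector.

A positive integer $p$ is a *period of $B$ in direction $i$* if $A[x]=A[x+p\mathbf u_i]$ whenever both cells lie in $B$. The least such period is $\operatorname{per}_i(B)$. The box is *periodic* if $2\operatorname{per}_i(B)\le|I_i|$ for all $i$.

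- A **run** is a periodic box such that every extension by one layer inside $A$ changes some least period. Runs are counted by position.
- A **quartic** is the content of a box in which, for every $i$, $|I_i|$ is even and $|I_i|/2$ is a period in direction $i$. Thus it consists of $2\times\dots\times2$ copies of one block. Quartics are counted by content.

For $d=1$ these are the usual runs and squares. For $d=2$ they are the notions of [ALMS] and [AB].

If an extension in direction $i$ preserves the period in that direction, the new layer copies an old one, so all least periods are preserved. Maximality can therefore be tested one direction at a time.

### Previous results

A string of length $n$ has $O(n)$ runs [KK] and $O(n)$ distinct squares [FS].

For $n\times n$ arrays, Amir, Landau, Marcus and Sokol [ALMS] placed the maximum number of runs between $\Omega(n^2)$ and $O(n^3)$. They also computed all runs in $O(n^2\log n+\text{output})$ time. Charalampopoulos, Radoszewski, Rytter, Waleń and Zuba [CRRWZ] proved the bound $O(n^2\log^2n)$ for both runs and distinct quartics. Gawrychowski, Ghazawi and Landau [GGL] proved $\Omega(n^2\log n)$ for both.

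Charalampopoulos, Gawrychowski and Ghazawi [CGG] closed the gap for quartics, proving $O(n^2\log n)$ by means of the Marcus–Tardos theorem. They stated the gap for runs as their open problem. I know of no later improvement, and of no earlier tight bounds for $d\ge3$.

### New results

All upper bounds hold over arbitrary alphabets, and all lower bounds use two letters. Implied constants depend only on $d$.

**Theorem 1.** For $2\le m\le n$, the maximum number of runs in an $m\times n$ array is $\Theta(mn\log m)$. Moreover, for every $h$, only $O(mn)$ runs have their shorter side in $[h,2h)$.

**Theorem 2.** All runs of an $m\times n$ array of polynomially bounded integers can be computed deterministically in $O(mn+\text{output})$ time on the word RAM.

**Theorem 3.** For $d\ge3$, the maximum number of runs in a $d$-dimensional $n\times\dots\times n$ array is $\Theta(n^{2d-2})$.

**Theorem 4.** For $d\ge2$ and $2\le n_1\le\dots\le n_d$, the maximum number of distinct quartics in an $n_1\times\dots\times n_d$ array is
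$$\Theta\Big(n_1\cdots n_d\prod_{i<d}\log n_i\Big).$$

The case $d=2$, $n_1=n_2$ of Theorem 4 is the combinatorial theorem of [CGG]. Our proof does not use forbidden matrices.

### Method

As in [ALMS, CRRWZ], we view strips of the array as strings. In [CRRWZ], a one-dimensional run $\rho$ of period $p$ is weighted by its *slack* $|\rho|-2p+1$, and the total slack of a string is bounded by $O(n\log n)$.

We round all four sides of a rectangle, so that only $O(m/h)$ strips of height about $h$ are needed. For such a strip, the slack can be truncated at $h$. The main lemma (Lemma 6) shows that the truncated slack, summed over all widths above $h$, is linear.

## 2. One-dimensional tools

"The period" of a one-dimensional run means its least period. We use the following published facts.

**(F1) Periodicity lemma [FW].** A string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. It has these standard consequences.

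- If a string has least period $p$, so does each factor of length at least $2p$.
- Each periodic interval extends to a unique run with the same least period.
- Distinct runs with periods $p,q$ overlap in fewer than $p+q$ positions, and in fewer than $p$ positions if $p=q$.

**(F2) Three squares lemma [CR].** If three primitively rooted squares with periods $p_1<p_2<p_3$ start at one position, then $p_1+p_2\le p_3$. Here $UU$ is primitively rooted if its least period is $|U|$.

**(F3) Last occurrences [FS].** At most two distinct squares have their last occurrence starting at a given position.

### Types

A *scale* is a number $2^k$ with $k\ge-3$ an integer. Let $I=[a,b)\subseteq[0,n)$ have length at least 2. Let $\delta$ be the largest scale with $\lfloor b/\delta\rfloor-\lceil a/\delta\rceil\ge16$.

- The *core* of $I$ is $C=[\delta\lceil a/\delta\rceil,\ \delta\lfloor b/\delta\rfloor)$.
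- The *type* of $I$ is $(\delta,C)$.
- The *hull* $D$ of this type is the set of positions of $[0,n)$ at distance less than $\delta$ from $C$.

If $\delta\le1$, then $C=I=D$. In general,
$$C\subseteq I\subseteq D,\qquad 16\delta\le|C|\le32\delta,\qquad |D|<|C|+2\delta\le34\delta .$$
Consequently,
$$p\le|D|/2\quad\Longrightarrow\quad p<17\delta\ \text{ and }\ p+7\delta<|C|. \tag{1}$$
In particular, the core of a periodic interval contains a full period.

There are $O(n/\delta)$ types of scale $\delta$, and each position lies in $O(1)$ of their hulls. So there are $O(n)$ types in total.

Let $S$ be a string of length $n$, and let $\tau=(\delta,C)$ be a type with hull $D$. A *local run* is a run of the string $S[D]$ that contains $C$. We keep the indexing of $S$. Write $\mathcal R_S(\tau)$ for the set of local runs. The *slack* of a local run $\rho$ with period $p$ is
$$e(\rho)=|\rho|-2p+1 .$$

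**Lemma 5.**

1. Distinct local runs have distinct periods. If a local run has period at most $7\delta$, it is the only one.
2. At most three primitively rooted squares with period in $(7\delta,17\delta)$ start at any position.
3. $\sum_{\rho\in\mathcal R_S(\tau)}e(\rho)\le3|D|$.

*Proof.* Any two local runs share $C$, so part 1 follows from (1) and (F1).

If four periods $p_1<\dots<p_4$ occurred in part 2, then (F2) would give $p_3>14\delta$ and $p_4>21\delta$, a contradiction.

Part 3 is clear if there is at most one local run. Otherwise all their periods lie in $(7\delta,17\delta)$. Each $\rho$ contains $e(\rho)$ occurrences of primitively rooted squares with its period, so part 2 applies. ∎

Let $t=|\mathcal R_S(\tau)|$. Call $\tau$ *crowded* if $t>17$. In that case $\delta>1$, since the periods are distinct and less than $17\delta$.

For a crowded type, let $X$ be the first $4\delta$ positions of $C$, and let $r$ be the least period of $S[X]$. For the period $p$ of any local run, (1) gives $X+p\subseteq C$, so $S[X+p]=S[X]$. Distinct occurrences of $S[X]$ start at least $r$ apart. Thus, for a crowded type,
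$$\text{the periods are pairwise at least $r$ apart,}\qquad t<17\delta/r,\qquad r<\delta . \tag{2}$$

For a scale $\eta$, define the truncated slack
$$w_\eta(S,\tau)=\sum_{\rho\in\mathcal R_S(\tau)}\min\{e(\rho),\eta\}.$$

**Lemma 6 (main lemma).** For every string $S$ of length $n$ and every scale $\eta$,
$$\sum_{\tau\text{ of scale at least }\eta}w_\eta(S,\tau)=O(n),$$
with an absolute implied constant.

*Proof.* The sum has $O(n/\eta)$ terms. Each uncrowded type contributes at most $17\eta$, so these contribute $O(n)$ in total.

Let $\tau$ be crowded, of scale $\delta\ge\eta$, with $X$ and $r$ as above. Charge $\tau$ to the run $\lambda$ of the whole string $S$ that extends $X$ with period $r$. Let $R=R(\lambda)$ be the smallest scale that is at least $\max\{\eta,r\}$. Then
$$R\le\delta\le|\lambda|/4 .$$
By Lemma 5(3) and (2),
$$w_\eta(S,\tau)\le\min\{102\delta,\ 17\delta\eta/r\}=O(\delta\eta/R).$$

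The run $\lambda$ does not contain $D$. Otherwise $D$ would be a local run of period $r<\delta$, and so the only one. Hence $D$ contains the first or the last position of $\lambda$. It follows that only $O(1)$ types of each scale are charged to $\lambda$. Summing over the scales $\delta\le|\lambda|/4$, the total charge to $\lambda$ is $O(|\lambda|\eta/R)$.

Now fix $R$. The charged runs with $R(\lambda)=R$ have length at least $4R$. By (F1), they overlap pairwise in fewer than $2R$ positions. Their left halves are therefore disjoint, so their total length is at most $2n$. They receive total charge $O(n\eta/R)$. Summing over $R=\eta,2\eta,4\eta,\dots$ gives $O(n)$. ∎

## 3. The number of runs

Let $A$ be an $m\times n$ array. Fix a row type $\sigma=(\eta,C)$ with hull $D$, and a column type $\tau=(\delta,C')$ with hull $D'$. Define two strings:

- $H_\sigma$ has length $n$, and its $j$th letter is the content of $C\times\{j\}$.
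- $V_\tau$ has length $m$, and its $i$th letter is the content of $\{i\}\times C'$.

A *pair* $(\nu,\rho)$ consists of local runs $\nu\in\mathcal R_{V_\tau}(\sigma)$ and $\rho\in\mathcal R_{H_\sigma}(\tau)$. Let their periods be $q$ and $p$, respectively, and put
$$\mu=\min\{e(\nu),e(\rho)\}.$$

Consider a rectangle $I\times J$ with $C\subseteq I\subseteq\nu$ and $C'\subseteq J\subseteq\rho$. It has horizontal period $p$ if and only if it has vertical period $q$. Indeed, if it has horizontal period $p$, then by (1) each of its columns equals a column of $I\times C'$, and those columns have period $q$. The converse is symmetric.

Call such a rectangle *admissible* if it has these periods. A *candidate* of the pair is an inclusion-maximal admissible rectangle with $|I|\ge2q$ and $|J|\ge2p$.

**Lemma 7.**

1. A candidate has least periods $q$ and $p$. It is a run of $A$ if it meets no boundary row or column of $D\times D'$.
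2. Every run of $A$ whose sides have types $\sigma,\tau$ is a candidate of exactly one pair.
3. A pair has at most $\mu^2$ candidates. At most $4\mu$ of them are not runs of $A$.

*Proof.* (1) By (F1), $H_\sigma[J]$ has least period $p$, and hence so does the rectangle horizontally. The same argument applies vertically.

Suppose the candidate avoids the boundary and can be extended by a column while keeping period $p$. The new column index lies in $D'$, and hence in $\rho$ by maximality of $\rho$. The extension is then admissible, a contradiction. Rows are symmetric.

(2) Let $I\times J$ be such a run, with least periods $q,p$. By (1), each of its rows equals a row of $C\times J$. So $H_\sigma[J]$ has least period $p$, and $J$ extends to a local run $\rho$ with this period. Likewise $I$ extends to a local run $\nu$ with period $q$.

The rectangle is admissible for $(\nu,\rho)$, and it is maximal because it is a run. The pair is unique by part 1 and Lemma 5(1).

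(3) If $I\times J_1$ and $I\times J_2$ are admissible, so is their union, since it has vertical period $q$. Thus in a candidate $I\times J$, the interval $J$ contains every interval that is admissible with $I$. The symmetric statement also holds. In particular, $I$ and $J$ determine each other.

Take two candidates with the same top row. We may assume $I_1\subsetneq I_2$. Then $I_1\times J_2$ is admissible, so $J_2\subsetneq J_1$. The two candidates therefore differ in both height and width. There are $e(\nu)$ possible heights and $e(\rho)$ possible widths, so at most $\mu$ candidates share a top row. The same holds for each of the other three sides.

With part 1, this gives the bound $4\mu$. There are at most $e(\nu)$ possible top rows and at most $e(\rho)$ possible leftmost columns, which gives the bound $\mu^2$. ∎

### Proof of Theorem 1

*Upper bound.* Since $e(\nu)<34\eta$, we have $\mu^2\le34\,e(\nu)\min\{e(\rho),\eta\}$. By Lemma 7 and Lemma 5(3), the number of runs with types $\sigma,\tau$ is at most
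$$34\sum_\nu e(\nu)\sum_\rho\min\{e(\rho),\eta\}=O\big(\eta\,w_\eta(H_\sigma,\tau)\big).$$

The string $H_\sigma$ does not depend on $\tau$. By Lemma 6, summing over all $\tau$ of scale $\delta\ge\eta$ gives $O(\eta n)$. There are $O(m/\eta)$ row types of scale $\eta$. Hence $O(mn)$ runs have row scale $\eta$ and column scale at least $\eta$.

This argument did not use $m\le n$, so it also applies to the transposed array. The length of an interval is within a constant factor of its scale. This proves the bound $O(mn)$ for each $h$, and summing over $h=2,4,8,\dots\le m$ gives $O(mn\log m)$.

*Lower bound.* For each $k=2\cdot4^j$ with $j\ge2$, [GGL] constructs a binary $k\times k$ array with $\Omega(k^2\log k)$ runs. Take the largest such $k\le m$, place $\lfloor n/k\rfloor$ copies side by side, and pad with zeros.

At most $k^2$ runs of a copy span its full width. Extend each other run to a run of the whole array with the same periods. The extension meets the copy exactly in the original run, and has its leftmost or rightmost column in that copy. So each extension arises at most twice. This gives $\Omega(mn\log m)$ runs for large $m$.

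For bounded $m$, make every row equal to $001001\cdots$. This gives $\Omega(n)$ runs. ∎

### Proof of Theorem 3

*Upper bound.* By symmetry, it suffices to count runs whose two longest sides are $I_{d-1}$ and $I_d$. Fix $K=I_1\times\dots\times I_{d-2}$. Form the $n\times n$ array whose $(i,j)$ entry is the content of $K\times\{i\}\times\{j\}$.

Then $I_{d-1}\times I_d$ is a run of this array, with both sides at least $s=|I_1|$. By the second statement of Theorem 1, there are $O(n^2\log(2n/s))$ such runs. There are at most $n$ intervals $I_1$ of length $s$, and at most $n^{2(d-3)}$ choices for the other sides of $K$. The total is
$$O\Big(n^{2d-3}\sum_{s=1}^n\log(2n/s)\Big)=O(n^{2d-2}).$$

*Lower bound.* We extend a planar example from [CRRWZ]. Let $k=\lfloor(n-2)/2\rfloor$. Put $A[x]=0$ if $k\le\sum_i x_i\le d(n-1)-k$, and $A[x]=1$ otherwise.

Take nonnegative integer vectors $a,b$, each with coordinate sum $k$. The box $\prod_i[a_i,n-b_i)$ has all sides at least 2 and contains only zeros. Every extension by one layer contains a 1. So the box is a run, and there are $\binom{k+d-1}{d-1}^2=\Omega(n^{2d-2})$ such boxes. ∎

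## 4. Computing all runs in optimal time

We use three more published facts about strings of length $n$.

- The sum of $|\lambda|/\operatorname{per}(\lambda)$ over all runs $\lambda$ is $O(n)$ [KK].
- All runs, with their periods, can be computed in $O(n)$ time if letters can be order-compared in constant time [EF].
- Over an integer alphabet, $O(n)$ preprocessing supports constant-time *longest common extension* (LCE) queries, both forwards and backwards [F, HT]. Such a query returns the length of the longest match starting at two given positions.

Theorem 1 does not allow us to inspect every pair $(\nu,\rho)$ in linear time. We first organize the local runs so that most pairs without candidates can be skipped.

### Families

The *centre set* of a local run $\rho=[s,f)$ with period $p$ is $Z(\rho)=\{s+p,\dots,f-p\}$. Its size is $e(\rho)$. A *family* is the set of all members of $\mathcal R_S(\tau)$ with a given centre set. Large families correspond to the secondary repetitions studied by Kolpakov [K].

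**Lemma 8.**

1. $\mathcal R_S(\tau)$ consists of $O(1)$ families.
2. Let $\rho,\rho'$ belong to one family, with periods $p<p'$. Then $\rho'$ extends beyond $\rho$ on both sides, and every subinterval of $\rho'$ of length at least $2p'$ contains $\rho$.

*Proof.* (1) We may assume that $\tau$ is crowded. Take $X$ and $r$ as in (2), and work inside $S[D]$. Let $\lambda_1=[s_1,f_1)$ be the run of period $r$ extending $X$.

For a local run $\rho=[s,f)$ with period $p$, let $\lambda_2=[s_2,f_2)$ be the run of period $r$ extending $X+p$. Such runs have length at least $4\delta$ and overlap in fewer than $\delta$ positions. So there are $O(1)$ possibilities for $\lambda_2$. Fix one, and set aside the at most two local runs with $p\in\{s_2-s_1,\ f_2-f_1\}$.

The interval $[s,f-p)$ is the maximal interval around $X$ of positions $i$ with $i,i+p\in D$ and $S[i]=S[i+p]$. We claim that it equals $\lambda_1\cap(\lambda_2-p)$. On this intersection, both $S[i]$ and $S[i+p]$ follow the $r$-periodic continuation of $S[X]$. Just beyond either end, exactly one of them still follows it, while the other deviates or leaves $D$. This proves the claim, and hence
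$$Z(\rho)=\big\{\max(s_1+p,\,s_2),\ \dots,\ \min(f_1,\,f_2-p)\big\}.$$

If $\lambda_1=\lambda_2$, then $\rho\subseteq\lambda_1$, so $p\le r<\delta$. This contradicts Lemma 5(1). The two runs are thus distinct, and (F1) gives $f_1-s_2<r$.

The nonempty set $Z(\rho)$ equals $\{s_2,\dots,f_1\}$ unless $s_1+p$ or $f_2-p$ lies in $\{s_2,\dots,f_1\}$. By (2), each of these events occurs for at most one $p$. So each $\lambda_2$ accounts for at most five families.

(2) Let the centre set be $\{z_1,\dots,z_2\}$. Then $\rho=[z_1-p,z_2+p)$ and $\rho'=[z_1-p',z_2+p')$. By (F1), $|\rho|<p+p'$, that is, $z_2-z_1<p'-p$. A subinterval of $\rho'$ of length at least $2p'$ contains $[z-p',z+p')$ for some $z_1\le z\le z_2$. It therefore contains $\rho$. ∎

### Preprocessing

For each $k\ge0$, give integer names to the columns of the aligned strips $[z2^k,(z+1)2^k)\times[0,n)$, with equal names exactly for equal columns. Level $k$ has at most $mn/2^k$ names. It is obtained by radix sorting pairs of names from level $k-1$. Do the same for the transposed array. Build an LCE structure on the concatenation of all these strings. This takes $O(mn)$ time.

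Each letter of a string $H_\sigma$ or $V_\tau$ is a tuple of at most 32 names. These strings have total length $O(mn)$, so we can compute all their runs in $O(mn)$ time.

For each such string, process its runs in order of increasing period. For a run $\lambda$ of period $p$, visit every type whose scale exceeds $p/17$ and whose core lies in $\lambda$. There are $O(|\lambda|/p)$ such types. Intersect $\lambda$ with the hull, and record the result as a local run if its length is at least $2p$.

By [KK] and Lemma 8(1), this yields all local runs, grouped into families and sorted by period, in $O(mn)$ total time.

### Processing one pair

Fix types $\sigma,\tau$ with scales $\eta\le\delta$. The case $\eta>\delta$ is handled by transposition. Put $\ell=\log(\eta+2)$.

A row interval $I$ with $C\subseteq I\subseteq\nu$ splits into $O(\ell)$ aligned strips. So $O(\ell)$ LCE queries, at column indices that are $p$ apart, suffice for either of two tasks:

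- testing whether $I\times J$ is admissible;
- finding the largest $J$ for which it is.

**Lemma 9.** The $k$ candidates of a pair can be listed in $O(\mu\ell^2+k)$ time.

*Proof.* Suppose first that $e(\nu)\le e(\rho)$, and write $C=[c,c')$. In a candidate $[x,y)\times J$, each of $x$ and $y$ ranges over at most $\mu$ consecutive values. Note that $\log\mu=O(\ell)$.

Let $U_x$ be the largest column interval admissible with $[x,c')$, and let $W_y$ be the largest one admissible with $[c,y)$. Take the interval to be empty if the rows leave $\nu$. We compute all the needed intervals in $O(\mu\ell)$ time. The interval $U_x$ grows with $x$, and $W_y$ shrinks with $y$.

The candidates are exactly the rectangles $[x,y)\times(U_x\cap W_y)$ that satisfy
$$y-x\ge2q,\qquad |U_x\cap W_y|\ge2p,$$
$$W_y\cap(U_x\setminus U_{x-1})\ne\emptyset,\qquad U_x\cap(W_y\setminus W_{y+1})\ne\emptyset .$$
The last two conditions say that no row can be added.

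For fixed $x$, the first three conditions define an interval of values of $y$, which we find by binary search. For fixed $y$, the fourth condition holds exactly from some threshold value of $x$ onwards, if at all. We find this threshold by binary search too.

Sweep through the values of $x$ in increasing order. Insert each $y$ into a balanced search tree when its threshold is reached. For each $x$, report the stored values that lie in its interval. This takes $O(\mu\ell+k)$ time.

If $e(\rho)<e(\nu)$, exchange the roles of rows and columns. Now $U_x$ and $W_y$ are row intervals. We find each of their endpoints by binary search with admissibility tests, in $O(\ell^2)$ time. The rest is unchanged. ∎

### Proof of Theorem 2

For the types $\sigma,\tau$, consider each of the $O(1)$ choices of a vertical family $\nu_1,\dots,\nu_g$ and a horizontal family $\rho_1,\dots,\rho_{g'}$, both sorted by period. All pairs $(\nu_i,\rho_j)$ have the same value of $\mu$.

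Call a pair *full* if $\nu_i\times\rho_j$ is admissible. In that case this rectangle is its only candidate.

**Claim.** If $(\nu_{i+1},\rho_{j+1})$ has a candidate, then $(\nu_i,\rho_j)$ is full.

By Lemma 8(2), the candidate contains $\nu_i\times\rho_j$. Each row of the candidate equals one of its rows indexed by $C$. On the columns $\rho_j$, those rows have the period of $\rho_j$. This proves the claim.

So each diagonal $i-j=\text{const}$ begins with full pairs, and no pair after its first non-full pair has a candidate. Find the first non-full pair, if there is one, by binary search. This takes $O(\ell^2)$ time, since $g<17\eta$. List the candidates of the full pairs directly, and apply Lemma 9 to the first non-full pair.

Output a listed candidate if it is a run and its sides have types $\sigma,\tau$. This test takes constant time, because maximality needs only four comparisons of row or column segments. By Lemma 7(2), every run is output exactly once.

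It remains to bound the time. A run $I\times J$ can be listed only for types with $C\subseteq I\subseteq D$ and $C'\subseteq J\subseteq D'$. There are $O(1)$ such types. So the listed candidates that are runs cost $O(\text{output})$ in total.

By Lemmas 7(1) and 8(2), every full pair gives a run, except possibly the last pair of its diagonal. By Lemma 7(3), the non-full pair gives at most $4\mu$ non-runs. So the remaining cost is $O(\mu\ell^2)$ per diagonal. There are fewer than $g+g'$ diagonals, and
$$(g+g')\mu\le\sum_ie(\nu_i)+\sum_j\min\{e(\rho_j),34\eta\}=O\big(\eta+w_\eta(H_\sigma,\tau)\big).$$
This bound also covers the constant overhead for $\sigma,\tau$.

By Lemma 6, its sum over all $\tau$ of scale at least $\eta$ is $O(n)$. Summing over $\sigma$, the remaining cost is
$$O\Big(\sum_{\text{scales }\eta}\frac m\eta\cdot n\log^2(\eta+2)\Big)=O(mn).\qquad∎$$

## 5. Distinct quartics: proof of Theorem 4

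Put $N=n_1\cdots n_d$.

### Upper bound

Fix types $\sigma_i=(\delta_i,C_i)$ for $i<d$, and a set $L\subseteq\{1,\dots,d-1\}$. Let $M=\{1,\dots,d-1\}\setminus L$. Consider the quartic occurrences $B=I_1\times\dots\times I_{d-1}\times J$ in which each $I_i$ has type $\sigma_i$ and
$$\operatorname{per}_i(B)>7\delta_i\ \text{ for } i\in L,\qquad \operatorname{per}_i(B)\le7\delta_i\ \text{ for } i\in M .$$
We show that they have $O(n_d\prod_{i<d}\delta_i)$ distinct contents.

This suffices. Each vector of scales has $O(\prod_{i<d}n_i/\delta_i)$ tuples of types, and so contributes $O(N)$ quartics. There are $O(\prod_{i<d}\log n_i)$ vectors of scales.

Obtain $K$ from $I_1\times\dots\times I_{d-1}$ by replacing $I_i$ with $C_i$ for each $i\in M$. Let $S_K$ be the string whose $j$th letter is the content of $K\times\{j\}$. The *signature* of $B$ is $(K,S_K[J])$. Its second component is a square.

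The boxes $K\times J$ and $B$ have the same least periods. Indeed, trimming $I_i$ to $C_i$ retains a full period in direction $i$, so the least periods in the other directions are unchanged. The least period in direction $i$ is unchanged by (F1), since $|C_i|\ge2\operatorname{per}_i(B)$.

**Step 1: each signature accounts for $O(\prod_{i\in M}\delta_i)$ contents.**

The signature determines $q_i=\operatorname{per}_i(B)$ for $i\in M$. The content of $B$ is a periodic extension of the content of $K\times J$. It is therefore determined once we also know $|I_i|$ and $\min I_i\bmod q_i$ for each $i\in M$.

By (F1), $|I_i|$ is a multiple of $q_i$. So there are at most $(34\delta_i/q_i)\cdot q_i=34\delta_i$ choices in direction $i$.

**Step 2: there are $O(n_d\prod_{i\in L}\delta_i)$ signatures.**

For each signature $(K,U)$, now let $J$ denote the last occurrence of $U$ in $S_K$. The box $K\times J$ has the same content as the trimmed box above. In each direction $i\in L$, it therefore has period $|I_i|/2$ and least period greater than $7\delta_i$.

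Fix $j$, and consider the signatures with $\min J=j$. By (F3), at most two of them share the same $K$. It remains to show that each $I_i$ with $i\in L$ takes $O(\delta_i)$ values among them.

Choose one of these signatures with the shortest $J$, and mark its intervals with a superscript $0$. For $i\in L$, let $T_i$ be the string read in direction $i$ whose letters are the slices with cross-section
$$\Big(\prod_{k<d,\ k\ne i}C_k\Big)\times J^0 .$$
Every box under consideration contains this cross-section, so each $T_i[I_i]$ is a square.

Each core contains a full period. Hence the least period of $T_i[I_i^0]$ equals $\operatorname{per}_i(K^0\times J^0)$, which exceeds $7\delta_i$. Both $I_i^0$ and $I_i$ extend to local runs in $\mathcal R_{T_i}(\sigma_i)$. By Lemma 5(1), the least period $q$ of $T_i[I_i]$ also exceeds $7\delta_i$.

By (F1), $|I_i|$ is an even multiple of $q$. Since $|I_i|<34\delta_i$, it equals $2q$ or $4q$. Given the start of $I_i$, Lemma 5(2) leaves at most three values of $q$. There are $O(\delta_i)$ possible starts, and so $O(\delta_i)$ possible intervals $I_i$.

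Summing over $j$ completes Step 2. Multiplying the bounds of the two steps proves the upper bound.

### Lower bound

We generalize the planar ternary subdivision of [GGL], using a different binary encoding. We may assume that $n_d$ is large in terms of $d$, since otherwise a constant array suffices. Here it is convenient to index cells from 1.

A *shape* is an integer vector $a$ with
$$0\le a_i\le\frac{\log_3n_i}{2d}\quad(i<d),\qquad \sum_{i=1}^da_i=\lfloor\log_3n_d\rfloor-1 .$$
There are $\Omega(\prod_{i<d}\log n_i)$ shapes. Put $P_i=3^{a_i}$ and $k=\lceil\log N\rceil+2$. Every shape satisfies $3P_i\le n_i+1$ for all $i$, and $P_d\ge\sqrt{n_d}/9\ge2k$.

A *tile* of shape $a$ is a box inside the array of the form
$$\prod_i\big(3P_iz_i+\{1,\dots,3P_i-1\}\big),\qquad z_i\in\mathbb Z_{\ge0}.$$
Each shape has $\Omega(N/\prod_iP_i)$ tiles. The *relative coordinates* of a cell $x$ in the tile are $x_i-3P_iz_i$. The *anchors* of the tile are the $2^d$ cells whose $i$th relative coordinate is $P_i$ or $2P_i$ for every $i$.

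Let $v_3$ denote the 3-adic valuation. Every cell $x$ of the tile has $v_3(x_i)\le a_i$ for all $i$, with equality throughout exactly at the anchors. All shapes have the same coordinate sum. Hence **a tile contains no anchor of another tile**. In particular, there are at most $N$ tiles.

Give each tile its own binary codeword of length $k$, beginning with 1. Write it in direction $d$, starting at each anchor of the tile, and put 0 in all remaining cells. The codewords do not overlap, because the last coordinates of all anchors are multiples of the smallest value of $P_d$.

In a tile, take a box with sides $2P_i$ whose first corner has relative coordinates $y$, where
$$1\le y_i\le P_i\quad(i<d),\qquad k\le y_d\le P_d .$$
There are at least $\frac12\prod_iP_i$ such boxes. Since $y_d\ge k$, any codeword that meets the box has its anchor inside the tile. So the box contains the tile's $2^d$ codewords and otherwise only zeros. Each of its $2^d$ blocks contains one codeword, at the same offset. Hence the box is a quartic.

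The lexicographically first 1 in this quartic determines $y$. The codeword starting there determines the tile. All these quartics are therefore distinct, and each shape contributes $\Omega(N)$ of them. ∎
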